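\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\dd}{{\mathrm d}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Curves on general threefolds and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Mohan Kumar, Rao and
Ravindra that arithmetically Gorenstein curves on a general
hypersurface $X\subset\bbP^4$ of degree at least $6$ are complete
intersections. We deduce it from a statement about all curves on $X$:
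the equation of $X$ is a minimal generator of the ideal of each of
them. This is proved by linear algebra and the residue theorem.
\end{abstract}
\maketitle

\section{Introduction}
The ground field is $\bbC$. A property holds for a {\it general}
hypersurface if it holds outside a proper Zariski closed subset of the
parameter space, and for a {\it very general} one if it holds outside
countably many such subsets. We write $S_k$ for the space of forms of
degree $k$ in $x_0,\dots,x_4$, and $V(\cdot)$ for zero sets in $\bbP^4$.

By the Noether-Lefschetz theorem, the curves on a very general surface
of degree at least $4$ in $\bbP^3$ are all cut out by other surfaces.
Griffiths and Harris \cite{GH} proposed that the curves on a very
general threefold of degree at least $6$ in $\bbP^4$ should likewise
be cut out by surfaces. Voisin \cite{V} found counterexamples. The
statement does hold for arithmetically Gorenstein curves, and our
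purpose is to give a short proof of this.

Let us fix the terminology. Let $X\subset\bbP^4$ be a smooth
hypersurface, and put
$\HH^i_*(\mathcal F)=\bigoplus_{k\in\bbZ}\HH^i(\mathcal F(k))$. A vector
bundle $E$ on $X$ is {\it arithmetically Cohen-Macaulay} (ACM) if
$\HH^1_*(E)=\HH^2_*(E)=0$. As in \cite{R}, a curve $C\subset X$,
possibly reducible or non-reduced, is {\it arithmetically Gorenstein}
if $\HH^1_*(\mathcal I_{C/X})=0$ and $C$ is the zero scheme of a section
of a rank two bundle on $X$.

\begin{thm}[Ravindra \cite{R}; Mohan Kumar-Rao-Ravindra \cite{MPR2}]
\label{main}
On a general hypersurface $X\subset\bbP^4$ of degree $d\geq 6$, every
rank two ACM bundle is a direct sum of line bundles, and every
arithmetically Gorenstein curve is a complete intersection.
\end{thm}

We shall derive this from the following result, in which neither
bundles nor cohomology appear.

\begin{thm}\label{finite}
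Let $d\geq 6$ and let $f\in S_d$ be general. For every expression
$$f=x_0g_0+\dots+x_4g_4,\qquad g_i\in S_{d-1},$$
the set $V(g_0,\dots,g_4)$ is finite (possibly empty). In other words,
$f$ is a minimal generator of the homogeneous ideal of every curve on
$V(f)$.
\end{thm}

Both conclusions fail for a smooth hypersurface of degree at least $2$
that contains a line. Hence neither the bound on $d$ nor the word
``general'' can be omitted.

Here is the plan of the proof. An ACM bundle gives a matrix
factorisation $\Psi\Phi=f\cdot\mathrm{Id}$. If the bundle has rank two
and does not split, the first row of $\Psi$ vanishes on a curve, and
the first diagonal entry of this identity contradicts Theorem
\ref{finite}. To prove Theorem \ref{finite}, suppose that the $g_i$
vanish on a curve. For very general $f$, this curve follows every
first order deformation of $f$. Using these deformations and the
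$2$-form $\sum\dd x_i\wedge\dd g_i$, we write down a meromorphic
$1$-form on the normalisation of the curve whose residues add up to
the degree of the curve. This is impossible.

The proof is self-contained apart from standard facts. The most
substantial of these are Horrocks' splitting criterion, the
Grothendieck-Lefschetz theorem and the existence of Hilbert schemes.

\subsection*{Comparison with earlier proofs:}
The case $d=6$ of Theorem \ref{main} is due to Chiantini and Madonna
\cite{CM}. We know of two proofs for all $d$. The one in \cite{MPR2}
starts from the results of \cite{MPR1} on
$\HH^2_*(E^\vee\otimes E)$ and from Beauville's skew-symmetric
resolutions \cite{Beau}. It reduces to matrices of size $4$ and $6$,
and excludes these case by case, using dimension counts for three
families of curves. The one in \cite{R} bounds $c_1(E)$, attaches a
normal function to $E$, and refines a method of Wu \cite{Wu} to show
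that its infinitesimal invariant is non-zero, contrary to a theorem of
Green \cite{Gr} and Voisin. Lopez, Ravindra and Raychaudhury
\cite{LRR} have recently applied this second method to globally
generated bundles of small regularity.

The proof below needs no Hodge theory, no information on
$E^\vee\otimes E$, no bounds on Chern classes and no division into
cases. It was, however, obtained by studying the argument of
\cite{Wu,R}, and owes two things to it. The first is the use of a
section of $T_{\bbP^4}(2d-5)$ tangent to $X$ along the curve. There
such sections come from cohomological vanishings, while here one is
given by a formula. The second is the Koszul exactness underlying
Green's theorem, which is related to the symmetrizer lemma \cite{DG}.
The well-known case that we need is reproved as Lemma \ref{koszul}.
Matrix factorisations are due to Eisenbud \cite{E}, and Step 3 is a
variant of Bott's construction of a connection along the leaves of a
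foliation \cite{Bott}.

We have not seen Theorem \ref{finite} stated elsewhere. For curves
which are complete intersections in $\bbP^4$ it is known; see
\cite{CCG}.

\section{Preliminaries}
\subsection{Reductions}
Let $X=V(f)\subset\bbP^4$ be a smooth hypersurface of degree $d$. Then
$\HH^1_*(\Oh_X)=0$, and $\Pic X=\bbZ\cdot\Oh_X(1)$ by the
Grothendieck-Lefschetz theorem. Horrocks' criterion \cite{Ho} says
that a vector bundle $F$ on $\bbP^4$ with $\HH^i_*(F)=0$ for $i=1,2,3$
is a sum of line bundles.

\begin{lemma}\label{reduction}
If $f$ satisfies the conclusion of Theorem \ref{finite}, then $X$
satisfies the conclusions of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Let $E$ be a rank two ACM bundle. A minimal set of homogeneous
generators of $\HH^0_*(E)$ gives an exact sequence on $\bbP^4$
$$0\to F_1\xrightarrow{\ \Phi\ }F_0\to E\to 0,$$
where $F_0$ is a sum of line bundles and $\HH^1_*(F_1)=0$. The sheaf
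$F_1$ is locally free, of the same rank as $F_0$, because $E$ is
locally isomorphic to $\Oh_X^2$. Also
$\HH^i_*(F_1)=\HH^{i-1}_*(E)=0$ for $i=2,3$. So $F_1$ is a sum of line
bundles, and $\Phi=(\phi_{jl})$ is a square matrix of forms. By
minimality, its entries lie in $(x_0,\dots,x_4)$.

As $f$ annihilates $E$, multiplication by $f$ on $F_0$ defines a map
$\Psi:F_0\to F_1(d)$ with $\Psi\Phi=f\cdot\mathrm{Id}$. Let
$\psi=(\psi_1,\dots,\psi_n):F_0\to\Oh_{\bbP^4}(k)$ be its first row, so
that
$$\psi\,\Phi=(f,0,\dots,0).$$
From $f=\sum_j\psi_j\phi_{j1}$ we get $f=\sum_i x_ig_i$ with forms
$g_i\in(\psi_1,\dots,\psi_n)$ of degree $d-1$. By hypothesis,
$V(\psi_1,\dots,\psi_n)$ is therefore finite.

On the other hand, $\psi$ induces a map $E\to\Oh_X(k)$, which vanishes
only where all the $\psi_j$ do. Its zero locus is locally defined by
two equations on a threefold, so being finite it is empty. Thus
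$E\to\Oh_X(k)$ is onto, and its kernel is a line bundle $\Oh_X(l)$.
Since $\HH^1(\Oh_X(l-k))=0$, the bundle $E$ splits.

Now let $C$ be an arithmetically Gorenstein curve, defined by a section
of a rank two bundle $E$ with $\det E=\Oh_X(\alpha)$. The sequence
$$0\to\Oh_X\to E\to\mathcal I_{C/X}(\alpha)\to 0$$
gives $\HH^1_*(E)=0$. Serre duality and $E^\vee\cong E(-\alpha)$ then
give $\HH^2_*(E)=0$. Hence $E$ splits, and $C$ is cut out on $X$ by two
forms.
\end{proof}

\subsection{Normal fields and Koszul relations}
Let $\Gamma$ be a smooth connected projective curve and
$\nu:\Gamma\to X=V(f)\subset\bbP^4$ a morphism. By a {\it chart} we
mean a small disc $U\subset\Gamma$, with a coordinate $t$ and a
holomorphic lift $\gamma:U\to\bbC^5\setminus\{0\}$ of $\nu$. A prime
denotes $\dd/\dd t$. Since $f(\gamma)=0$, Euler's formula and the chain
rule give
\begin{equation}\label{tangent}
\dd f_\gamma(\gamma)=\dd f_\gamma(\gamma')=0.
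\end{equation}

A {\it normal field} is a global section of
$N=\coker(T_\Gamma\to\nu^*T_{\bbP^4})$. By the Euler sequence, it is
given in each chart by a holomorphic map $w:U\to\bbC^5$, taken modulo
holomorphic linear combinations of $\gamma$ and $\gamma'$. If $\gamma$
is replaced by $\lambda\gamma$, with $\lambda$ a nowhere zero
holomorphic function, then $w$ is replaced by $\lambda w$. For example,
a vector $\ell\in S_1^{\oplus 5}$ of linear forms defines a normal field
$\ell(\gamma)$. By \eqref{tangent}, $\dd f_\gamma(w)$ does not depend
on the representative $w$.

We say that $\nu$ {\it deforms with} $X$ if for every $p\in S_d$ there
is a normal field $w$ such that $\dd f_\gamma(w)=p(\gamma)$ in every
chart. The next lemma is standard.

\begin{lemma}\label{deform}
If $f\in S_d$ is very general, then every morphism from a smooth
connected projective curve to $X=V(f)$ deforms with $X$.
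\end{lemma}

\begin{proof}
Embed $\Gamma$ in $\bbP^3$ and identify it with the graph of $\nu$ in
$\bbP^3\times\bbP^4$. The pairs $(\Gamma,f)$, where $\Gamma$ is a
smooth connected curve in $\bbP^3\times V(f)$, form a locally closed
subset of $\Hilb(\bbP^3\times\bbP^4)\times S_d$. This subset is a
countable union of smooth varieties $T$. By generic smoothness, a very
general $f$ is not a critical value of any of the projections
$T\to S_d$.

Fix such an $f$, and let $\nu$ and $p$ be given. Then $(\Gamma,f)$ is a
point of some $T$ at which $T\to S_d$ is a submersion. So, for small
$s\in\bbC$, the arc $f-sp$ lifts to a holomorphic arc through this
point. We get a smooth family of curves $\Gamma_s$ and morphisms
$\nu_s:\Gamma_s\to V(f-sp)$ with $\nu_0=\nu$. Choose local coordinates
$(t,s)$ on the total space, and a local lift $\gamma(t,s)$ of the
morphisms. Put $w=\partial\gamma/\partial s|_{s=0}$. By the chain rule,
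another choice of $t$ or of the lift changes $w$ according to the rules
for a normal field. Differentiating $(f-sp)(\gamma(t,s))=0$ at $s=0$
gives $\dd f_\gamma(w)=p(\gamma)$.
\end{proof}

\begin{lemma}\label{koszul}
Let $\rho:W\to S_d$ be a surjection of vector spaces, and let $m>d$.
The kernel of the map
$$S_m\otimes W\to S_{m+d},\qquad q\otimes w\mapsto q\rho(w),$$
is spanned by the tensors $r\rho(w)\otimes z-r\rho(z)\otimes w$, where
$r\in S_{m-d}$ and $w,z\in W$.
\end{lemma}

\begin{proof}
The span $K$ of these tensors lies in the kernel. Taking
$z\in\ker\rho$ shows that $K$ contains $S_m\otimes\ker\rho$, so we may
assume that $W=S_d$ and $\rho$ is the identity. It suffices to show
that, for monomials $a\in S_m$ and $b\in S_d$, the class of
$a\otimes b$ modulo $K$ depends only on $ab$.

Any two such factorisations of a monomial are joined by a sequence of
exchanges of a variable $x_i$ of $a$ with a variable $x_j$ of $b$.
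Since $m>d$, we can write $a=x_irc$ with $\deg c=d$, and $b=x_je$. Then
$$x_irc\otimes x_je\ \equiv\ x_ix_jre\otimes c\ \equiv\
x_jrc\otimes x_ie\pmod K,$$
so an exchange does not alter the class.
\end{proof}

\subsection{The main proposition}
Theorem \ref{finite} will follow from Lemma \ref{deform} and the next
statement.

\begin{prop}\label{key}
Let $d\geq 6$, let $g_0,\dots,g_4\in S_{d-1}$, and suppose that
$f=\sum x_ig_i$ defines a smooth hypersurface $X$. Let $\Gamma$ be a
smooth connected projective curve. If a morphism
$\nu:\Gamma\to V(g_0,\dots,g_4)\subset X$ deforms with $X$, then it is
constant.
\end{prop}

Under these hypotheses, we shall construct in turn:
\begin{enumerate}
\item[Step 1.] a polynomial vector field $v$, tangent to $X$ along
$\nu(\Gamma)$;
\item[Step 2.] an expression for $v$ in terms of pairs of normal fields;
\item[Step 3.] a holomorphic connection on $\nu^*\Oh(-1)$.
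\end{enumerate}

\section{Proof of Theorems \ref{main} and \ref{finite}}
In the three steps we keep the hypotheses of Proposition \ref{key}.

\subsection{Step 1: The vector field $v$}
Let $x=(x_0,\dots,x_4)$ be the Euler vector field on $\bbC^5$, let
$\iota$ denote contraction, and regard $\det$ as the volume form. Define
a $2$-form $\omega$, a $1$-form $\theta$ and a vector field $v$ on
$\bbC^5$ by
$$\omega=\sum_i\dd x_i\wedge\dd g_i,\qquad \theta=\iota_x\omega,\qquad
\iota_v\det=\tfrac12\,\omega\wedge\omega.$$
Their coefficients are forms of degrees $d-2$, $d-1$ and $2d-4$
respectively. The definition of $v$ means that, for all vectors
$a,b,c,e$,
\begin{equation}\label{defv}
\det(v,a,b,c,e)=\omega(a,b)\omega(c,e)-\omega(a,c)\omega(b,e)
+\omega(a,e)\omega(b,c).
\end{equation}

\begin{lemma}[Step 1]\label{step1}
The polynomial $\theta(v)$ is zero. In every chart,
$\theta_\gamma=\dd f_\gamma$.
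\end{lemma}

\begin{proof}
The $6$-form $\omega\wedge\omega\wedge\omega$ on $\bbC^5$ vanishes.
Contracting it with $x$ gives
$0=3\,\theta\wedge\omega\wedge\omega=6\,\theta(v)\det$. Next, by Euler's
formula,
$$\theta=\sum_i x_i\,\dd g_i-(d-1)\sum_i g_i\,\dd x_i
=\dd f-d\cdot\sum_i g_i\,\dd x_i,$$
and $g_i(\gamma)=0$ for all $i$.
\end{proof}

When we compute in a chart, $\omega$, $\theta$, $v$ and all polynomials
are understood to be evaluated at $\gamma(t)$. With this convention
$\theta(\gamma)=\theta(\gamma')=0$ by \eqref{tangent}, and $\theta$
vanishes nowhere because $X$ is smooth.

\subsection{Step 2: The decomposition of $v$}

\begin{lemma}[Step 2]\label{step2}
There are finitely many forms $r_k\in S_{d-5}$ and normal fields
$w_k,z_k$ such that, in every chart,
\begin{equation}\label{decomp}
v\equiv\sum_k r_k\bigl(\theta(w_k)\,z_k-\theta(z_k)\,w_k\bigr)
\pmod{\gamma,\gamma'}.
\end{equation}
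\end{lemma}

\begin{proof}
Let
$$W=\{(w,p)\in\HH^0(\Gamma,N)\oplus S_d\ :\
\theta_\gamma(w)=p(\gamma)\text{ in every chart}\}.$$
The projection $\rho:W\to S_d$ is onto, because $\nu$ deforms with $X$
and $\theta_\gamma=\dd f_\gamma$. Write $v=\sum_j q_j\ell_j$ with
$q_j\in S_{2d-5}$ and $\ell_j\in S_1^{\oplus5}$. Each $\theta(\ell_j)$
is a form of degree $d$, and we can consider
$$\tau=\sum_j q_j\otimes\bigl(\ell_j(\gamma),\,\theta(\ell_j)\bigr)
\ \in\ S_{2d-5}\otimes W.$$
Its image in $S_{3d-5}$ is $\theta(v)=0$. Since $d\geq6$, we have
$2d-5>d$, and Lemma \ref{koszul} gives
$$\tau=\sum_k\bigl(r_k\rho(\tilde w_k)\otimes\tilde z_k
-r_k\rho(\tilde z_k)\otimes\tilde w_k\bigr)$$
for some $r_k\in S_{d-5}$ and $\tilde w_k,\tilde z_k\in W$. Let
$w_k,z_k$ be the first components of $\tilde w_k,\tilde z_k$. In any
chart, the linear map
$q\otimes(w,p)\mapsto q(\gamma)\,w \bmod(\gamma,\gamma')$ sends these
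two expressions for $\tau$ to the two sides of \eqref{decomp}.
\end{proof}

\subsection{Step 3: The connection}
Fix $r_k,w_k,z_k$ as in Lemma \ref{step2}. In a chart, put
$$[a,b,c]=\det(\gamma,\gamma',a,b,c),\qquad
\beta(a)=\sum_k r_k\,[w_k,z_k,a].$$
The bracket depends only on the classes of its arguments modulo
$\gamma,\gamma'$. So $\beta$ is a well-defined linear form on $\bbC^5$,
varying holomorphically with $t$.

\begin{lemma}[Step 3]\label{step3}
In each chart there is a unique holomorphic function $h$ such that
\begin{equation}\label{defh}
\omega(\gamma',\cdot)-\beta=h\,\theta.
\end{equation}
The $1$-form $h\,\dd t$ does not depend on the coordinate $t$. Replacing
$\gamma$ by $\lambda\gamma$ replaces $h$ by $h+\lambda'/\lambda$.
\end{lemma}

\begin{proof}
We compute $[v,a,b]$ in two ways, for $a,b\in\bbC^5$. First,
$[v,a,b]=\det(v,\gamma,\gamma',a,b)$. Since
$\omega(\gamma,\cdot)=\theta$ and $\theta(\gamma')=0$, formula
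\eqref{defv} gives
\begin{equation}\label{first}
[v,a,b]=\omega(\gamma',a)\,\theta(b)-\omega(\gamma',b)\,\theta(a).
\end{equation}
Second, the $6$-form $\theta\wedge\det$ is zero. Evaluating it on
$(\gamma,\gamma',w_k,z_k,a,b)$ and using
$\theta(\gamma)=\theta(\gamma')=0$, we get
$$\theta(w_k)[z_k,a,b]-\theta(z_k)[w_k,a,b]
=[w_k,z_k,a]\,\theta(b)-[w_k,z_k,b]\,\theta(a).$$
Multiply by $r_k$ and sum over $k$. By \eqref{decomp}, the result is
\begin{equation}\label{second}
[v,a,b]=\beta(a)\,\theta(b)-\beta(b)\,\theta(a).
\end{equation}
Comparing \eqref{first} and \eqref{second} shows that
$(\omega(\gamma',\cdot)-\beta)\wedge\theta=0$. As $\theta$ vanishes
nowhere, there is a unique $h$ satisfying \eqref{defh}, and it is
holomorphic.

The coordinate $t$ enters \eqref{defh} only through $\gamma'$, in which
the left side is linear. Hence $h\,\dd t$ is independent of $t$.

Finally, replace $\gamma$ by $\lambda\gamma$, and so $\gamma'$ by
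$\lambda\gamma'+\lambda'\gamma$. Then $r_k$ is multiplied by
$\lambda^{d-5}$, the bracket by $\lambda^2$, and each of $w_k,z_k$ by
$\lambda$. Thus $\beta$ is multiplied by $\lambda^{d-1}$, and so is
$\theta$. The remaining term $\omega(\gamma',\cdot)$ becomes
$$\lambda^{d-2}\,\omega(\lambda\gamma'+\lambda'\gamma,\cdot)
=\lambda^{d-1}\Bigl(\omega(\gamma',\cdot)
+\frac{\lambda'}{\lambda}\,\theta\Bigr).$$
Therefore $h$ becomes $h+\lambda'/\lambda$.
\end{proof}

\subsection{The sum of the residues}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $i$ such that $\nu(\Gamma)$ is not contained in $V(x_i)$, and
let $\gamma_i$ be the corresponding component of $\gamma$. By Lemma
\ref{step3}, the expression
$$\Bigl(\frac{\gamma_i'}{\gamma_i}-h\Bigr)\dd t$$
does not depend on the chart, so it defines a meromorphic $1$-form on
$\Gamma$. Its residue at each point is the order of vanishing of
$\gamma_i$. By the residue theorem, these non-negative integers add up
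to zero. So $\nu$ maps $\Gamma$ into the affine space
$\bbP^4\setminus V(x_i)$, and is constant.
\end{proof}

\begin{remark}
The vectors $\gamma$ and $\gamma'$ were never assumed to be linearly
independent, so the curve $\nu(\Gamma)$ may have arbitrary
singularities. The bound on $d$ was needed only for the inequality
$2d-5>d$ in Step 2.
\end{remark}

\begin{proof}[Proof of Theorem \ref{finite}]
By semicontinuity of fibre dimension, the set
$$Z=\{(g_0,\dots,g_4)\in S_{d-1}^{\oplus5}\ :\
\dim V(g_0,\dots,g_4)\geq1\}$$
is Zariski closed. Its image $B\subset S_d$ under
$(g_i)\mapsto\sum x_ig_i$ is therefore constructible. We must show that
$B$ is not dense.

If it were, it would contain a non-empty Zariski open set. Such a set
is not covered by countably many proper closed subsets, so $B$ would
contain a form $f$ which defines a smooth hypersurface $X$ and
satisfies the conclusion of Lemma \ref{deform}. Write $f=\sum x_ig_i$
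with $(g_i)\in Z$, and let $\nu$ be the normalisation map of an
irreducible curve in $V(g_0,\dots,g_4)$. Then $\nu$ is not constant and
deforms with $X$, contradicting Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The forms $f\notin\overline B$ which define smooth hypersurfaces make
up a non-empty Zariski open subset of $S_d$. Lemma \ref{reduction}
applies to each of them.
\end{proof}

\end{document}
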